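\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\hS}{\widehat S}
\newcommand{\oS}{\overline S}
\newcommand{\oL}{\overline L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
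\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Orthogonal Higgs bundles with arbitrary spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give spectral data for $SO(2n,\C)$-Higgs bundles over every point of the Hitchin base, on a curve which for $n=2$ is the fibre product of two $SL(2,\C)$ spectral curves. This removes the smoothness and spin hypotheses from the theorems of Bradlow, Branco and Schaposnik on $SO_0(1,3)$ and $SO^*(4)$. We extend their description of the $SO_0(1,3)$ locus to higher rank. In every fibre whose components are abelian varieties, we show that the Fourier--Mukai transform of the $SO(n-1,n+1)$ locus has the support conjectured by Baraglia and Schaposnik.
\end{abstract}

\maketitle

\section{Introduction}

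Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$. The Hitchin fibration \cite{H87} sends a Higgs bundle on $\Sigma$ to the invariant polynomials of its Higgs field. For $GL(n,\C)$ every fibre is a moduli space of sheaves on the spectral curve \cite{BNR,Si}. For $SO(2n,\C)$ the spectral curve is always singular, and Hitchin described the generic fibre by passing to its normalization. The Higgs bundles of a non-split real form miss those fibres, since their spectral curves are not even reduced.

For $SO(4,\C)$, Bradlow and Schaposnik \cite{iso} identified the normalization with the fibre product $S_1\times_\Sigma S_2$ of two generic $SL(2,\C)$ spectral curves. Bradlow, Branco and Schaposnik \cite{BBS} then studied the pairs $(S,S)$ and $(2\Sigma,S)$ with $S$ smooth, which belong to the real forms $SO_0(1,3)$ and $SO^*(4)$. Their results concern bundles with $w_2=0$. Their Theorem A writes such $SO_0(1,3)$-Higgs bundles as $\cO\oplus\mathrm{Sym}^2V$, and they deduce that the real locus in the fibre is the dual of $\Prym(S,\Sigma)$. Their Theorem B writes the spectral sheaf of an $SO^*(4)$-Higgs bundle as the direct image $+_*(\cE\boxtimes L)$ of a box product under the addition map. They also ask how the line bundle on $S\times_\Sigma S$ relates to the data of \cite{cayley}, and what the rest of that fibre is \cite[Section 4.3]{BBS}.

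In this paper we remove both hypotheses, answer the two questions, and pass from $SO(4,\C)$ to $SO(2n,\C)$. Write the characteristic polynomial of the Higgs field as
\begin{equation}\label{char}
\chi(\eta)=\eta^2r(\eta)+p^2,\qquad r(\eta)=\eta^{2n-2}+a_1\eta^{2n-4}+\dots+a_{n-1},
\end{equation}
where $p$ is the Pfaffian. For $b=(a_1,\dots,a_{n-1},p)$ the role of the fibre product is played by
\begin{equation}\label{curve}
\hS_b=\{\eta\xi=p,\ \ \xi^2+r(\eta)=0\}\subset|K\oplus K^{n-1}|,
\end{equation}
with the involution $\sigma(\eta,\xi)=(-\eta,-\xi)$. These equations for Hitchin's modified curve appear in the work of Hameister and Ng\^o \cite{HN}, who use them to construct a companion section and to give lattice descriptions of affine Springer fibres and Hitchin fibres. We therefore claim no novelty for the curve, nor for the spectral correspondence when the Higgs field is generically regular semisimple.

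Other approaches to singular fibres include the study of ribbons in \cite{Br,HS} and of rank two fibres in \cite{GO,Ho}. Cameral data for real forms are developed in \cite{GPPN,Fruh}. Fringuelli \cite{Fr} gives a cameral criterion, for general groups, for a Hitchin fibre to be abelian.

\subsubsection*{Summary of main methods and results}
Our basic construction lets $\eta$ act by the Higgs field and $\xi$ by its Pfaffian adjugate. The result is a \emph{self-dual sheaf}: a rank one torsion free sheaf $F$ on $\hS_b$ with a symmetric duality between $F$ and $\sigma^*F$ (Definition \ref{selfdual}). We call it \emph{smoothable} if it deforms to a self-dual sheaf on a smooth curve $\hS_{b'}$. Propositions \ref{stab}, \ref{stacks} and \ref{allb} give the exact range of the correspondence.

\begin{thmA}
Let $n\ge2$.
\begin{enumerate}
\item For every $b$, each $SO(2n,\C)$-Higgs bundle over $b$ is the direct image of a canonical self-dual sheaf on $\hS_b$, and is semistable exactly when that sheaf is. The sheaves which arise are precisely the smoothable ones.
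\item Over the open set $(a_{n-1},p)\neq(0,0)$ of the base, this construction is an isomorphism from the stack of Higgs bundles onto the stack of all self-dual sheaves.
\item Every $b$ outside this open set carries a semistable self-dual sheaf which comes from no $SO(2n,\C)$-Higgs bundle.
\end{enumerate}
\end{thmA}

The curves in (2) may be reducible or non-reduced. For $n=2$ the only excluded point is the origin, and Propositions \ref{box}, \ref{so13} and \ref{sostar} extend the main results of \cite{BBS}.

\begin{thmB}
Let $q_1,q_2\in H^0(\Sigma,K^2)$ be arbitrary, let $S_i=\{\eta_i^2=q_i\}$, and let $b=(-2(q_1+q_2),q_1-q_2)$. Then $\hS_b=S_1\times_\Sigma S_2$, and the following hold for both values of $w_2$.
\begin{enumerate}
\item The sheaf of every $SO(4,\C)$-Higgs bundle over $b$ is a product $\cE_1\boxtimes\cE_2$ of rank one torsion free sheaves, so its usual spectral sheaf is $+_*(\cE_1\boxtimes\cE_2)$. If $b\ne0$, every self-dual sheaf is such a product.
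\item If $q_1=q_2=q$, the $SO_0(1,3)$ locus in the fibre consists of the sheaves $\cE\boxtimes\cE^\vee$. It is isomorphic to the whole $PGL(2,\C)$ Hitchin fibre over $q$.
\item If $q_1=0$ and $q_2=q\neq0$, the $SO^*(4)$-Higgs bundles correspond to pairs $(D,U)$, where $0\le D\le\dv q$ and $U$ is a rank two bundle with determinant $K(D)$. Their sheaves are $U\boxtimes\cI_D$, where $\cI_D$ is the ideal of $D$ in $S_2$.
\end{enumerate}
\end{thmB}

The description of the $SO_0(1,3)$ locus survives in higher rank, although the isogeny does not. An $SO(m,2n-m)$-Higgs bundle with $1\le m<n$ has invariants $a_1,\dots,a_m$, and these define a curve
\[
\oS=\{\zeta^m+a_1\zeta^{m-1}+\dots+a_m=0\}\subset|K^2|
\]
of arithmetic genus $\bar g=m(2m-1)(g-1)+1$. For $m=1$ this curve is $\Sigma$ itself. For $m=n-1$ the curve $\hS_b$ is the union of $S=\{r(\eta)=0\}$ and $C=\{\xi^2+a_m=0\}$. The next result combines Propositions \ref{prym}, \ref{rankone} and \ref{real}.

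\begin{thmC}
\leavevmode
\begin{enumerate}
\item Suppose that $\oS$ is smooth and $a_m\ne0$; the zeros of $a_m$ may have any multiplicities. Then the $SO(m,2n-m)$ Hitchin fibre consists of $2^{2\bar g}$ disjoint copies of the $K^m$-twisted $SO_0(1,2n-2m+1)$ Hitchin fibre over $a_m$.
\item Suppose that $m=n-1$ and that $S$ is smooth. Then the whole $SO(2n,\C)$ Hitchin fibre consists of two copies of Beauville's Prym variety of the nodal curve $S\cup C$. Inside it, the $SO(m,m+2)$ locus consists of $2^{2\bar g+1}$ translates of the dual of $\Prym(C,\Sigma)$, and the $SO_0(m,m+2)$ locus of $2^{2\bar g-2g+1}$ of them.
\end{enumerate}
\end{thmC}

The real fibres for generic $a_1,\dots,a_m$ were described in other terms by Baraglia and Schaposnik \cite{cayley}. Twisted Higgs bundles of real rank one parametrize the higher Teichm\"uller components in \cite{ABC}. Part (1) shows that they account for the entire fibre.

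Finally we consider mirror symmetry. Baraglia and Schaposnik \cite{slices} conjectured that the mirror of the Higgs bundles of a real form is supported on the Higgs bundles of its Nadler group \cite{Na}. For $SO(m,m+2)$ this group is $SO(2m+1,\C)$. The case $m=1$ is discussed in \cite[Section 4.4]{BBS}; for analogous computations in type $A$ see \cite{H16,GN}. Proposition \ref{mirror} treats all $m$.

\begin{thmD}
In the situation of Theorem C(2), let $\bP^+$ be the component of the fibre with $w_2=0$, identified with its dual by its principal polarization. The Fourier--Mukai transform of the structure sheaf of the $SO(m,m+2)$ locus in $\bP^+$ is, up to shift, a vector bundle of rank $2^{2\bar g}$ on the $SO(2m+1,\C)$ locus.
\end{thmD}

These are the only abelian fibres which meet a non-split real form of $SO(2n,\C)$ (Remark \ref{last}). We do not settle the conjecture on the remaining fibres, and in particular we do not settle it for $SO^*(4)$.

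\section{Higgs bundles and the Hitchin fibration}\label{fibration}

Throughout, $n\ge2$, and $\pi$ denotes the projection of a spectral curve to $\Sigma$.

\subsection{General features}
An $SO(2n,\C)$-Higgs bundle consists of a rank $2n$ bundle $E$, a non-degenerate symmetric form $Q$, an orientation (an isometry $\det E\cong\cO$), and a skew map $\Phi:E\to E\otimes K$. It is stable if every nonzero isotropic $\Phi$-invariant subbundle has negative degree, and semistable if none has positive degree. Semistability is equivalent to that of the underlying Higgs vector bundle, whose maximal destabilizing subbundle is isotropic. The coefficients in \eqref{char} define the proper map
\[
h:\cM(SO(2n,\C))\longrightarrow\cA=\bigoplus_{i=1}^{n-1}H^0(\Sigma,K^{2i})\oplus H^0(\Sigma,K^n).
\]
We use two known facts. The curve $\hS_b$ is smooth for generic $b$ \cite{H87}. The Hitchin map from the stack of all $SO(2n,\C)$-Higgs bundles to $\cA$ is flat \cite{BD,Gi}.

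The \emph{Pfaffian adjugate} $\Phi^\sharp$ of a skew matrix $\Phi$ is the skew matrix of its signed Pfaffian minors. Its entries have degree $n-1$ in those of $\Phi$, and
\begin{equation}\label{adj}
\Phi\Phi^\sharp=\Phi^\sharp\Phi=\Pf(\Phi),\qquad(\Phi^\sharp)^2+r(\Phi)=0.
\end{equation}
The second identity follows from the first and the Cayley--Hamilton theorem when $\Phi$ is invertible, and hence holds always. In the same way,
\begin{equation}\label{equiv}
(\theta\Phi\theta^{-1})^\sharp=\det(\theta)\,\theta\Phi^\sharp\theta^{-1}\qquad\text{for }\theta\in O(2n,\C).
\end{equation}
Using oriented orthonormal frames, a Higgs field therefore has an adjugate $\Phi^\sharp:E\to E\otimes K^{n-1}$, which changes sign with the orientation.

\subsection{The curve $\hS$}
Let $X=\{\chi(\eta)=0\}\subset|K|$ be the usual spectral curve, and let $\nu:\hS\to X$ be the map forgetting $\xi$. It is an isomorphism where $\eta\neq0$. Put $\cB=\pi_*\cO_{\hS}$. The following is essentially contained in \cite[Section 3.4]{HN}.

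\begin{lemma}\label{basis}
The elements $1,\eta,\dots,\eta^{2n-2},\xi$ give an isomorphism
\[
\cB\cong\cO\oplus K^{-1}\oplus\dots\oplus K^{2-2n}\oplus K^{1-n},
\]
and $\eta$ acts on $\cB$ with characteristic polynomial $\chi$. If $t:\cB\to K^{2-2n}$ is the coefficient of $\eta^{2n-2}$, the pairing $t(ff')$ is perfect. These statements also hold in families.
\end{lemma}

\begin{proof}
Give $\eta$ and $\xi$ weights $1$ and $n-1$. The leading forms $\eta\xi$ and $\xi^2+\eta^{2n-2}$ of \eqref{curve} are a regular sequence, and the listed monomials are a basis of their quotient. They are therefore a basis of $\cB$. The characteristic polynomial may be computed with universal coefficients and $p$ inverted, and then $\hS=X$. The pairing vanishes on monomials whose weights add up to less than $2n-2$. In complementary weights we have $t(\eta^{2n-2})=1$, $t(\xi^2)=-1$ and $t(\xi\eta^{n-1})=0$. So its determinant is $\pm1$.
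\end{proof}

In particular $H^0(\hS,\cO)=\C$, so $\hS$ is connected. The fixed points of $\sigma$ are the points $\eta=\xi=0$ over the common zeros of $a_{n-1}$ and $p$. The equations \eqref{curve} have no terms of degree one in $\eta,\xi$. Hence, if $\fm$ is the maximal ideal of a fixed point,
\begin{equation}\label{tangent}
\eta,\xi\ \text{ form a basis of the anti-invariant part of }\fm/\fm^2.
\end{equation}
Thus every fixed point is singular.

\subsection{Self-dual sheaves}

\begin{definition}\label{selfdual}
A \emph{self-dual sheaf} over $b$ is a pair $(F,Q)$ such that
\begin{itemize}
\item $F$ is a coherent sheaf on $\hS_b$, the sheaf $E=\pi_*F$ is locally free, and $\eta$ acts on $E$ with characteristic polynomial $\chi$;
\item $Q$ is a non-degenerate symmetric form on $E$ for which $\eta$ and $\xi$ are skew.
\end{itemize}
Families over a scheme $T\to\cA$ are defined by the same conditions on $\Sigma\times T$. A self-dual sheaf is \emph{smoothable} if it belongs to a family over a smooth connected curve for which the general curve $\hS$ is smooth.
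\end{definition}

By Lemma \ref{basis}, the form $Q$ is the same as a symmetric perfect pairing $F\otimes\sigma^*F\to\pi^*K^{2n-2}$; one recovers $Q$ by applying $t$. Given $Q$, the first condition says that $F$ is torsion free and has the same length as $\cO_{\hS}$ at each generic point. Indeed, the characteristic polynomial records these lengths where $\eta\ne0$, and the remaining components, of which there are at most two, are permuted transitively by $\sigma$. The basic example is
\[
F_0=\pi^*K^{n-1},\qquad Q(s,s')=t(s\cdot\sigma^*s').
\]
It is defined over all of $\cA$, so it is smoothable. Stability of sheaves on $\hS$ will refer to the slope of the direct image on $\Sigma$.

\begin{lemma}\label{F0}
For every $b$ and every $L\in\Pic^0(\hS_b)$, the sheaf $F_0\otimes L$ is stable.
\end{lemma}

\begin{proof}
Let $b=0$. Then $(\pi_*F_0,\eta)$ is the sum of two non-isomorphic stable Higgs bundles of degree zero. One is $K^{n-1}\oplus\dots\oplus K^{1-n}$, spanned by the powers of $\eta$. The other is $\cO$, spanned by $\xi$. These are the only proper nonzero $\eta$-invariant subsheaves of non-negative degree, and $\xi$ preserves neither. So $F_0$ is stable for $b=0$. Stability is open, and scaling $(\eta,\xi)$ by $(c,c^{n-1})$ moves any $b$ arbitrarily close to $0$. Hence $F_0$ is always stable. Tensoring with an element of $\Pic^0$ preserves the slopes of all subsheaves.
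\end{proof}

\subsection{The spectral correspondence}
By \eqref{adj}, letting $\eta$ and $\xi$ act by $\Phi$ and $\Phi^\sharp$ turns a Higgs bundle into a self-dual sheaf $F$. We call $F$ its \emph{spectral sheaf}. The usual spectral sheaf on $X$ is $\nu_*F$.

\begin{proposition}\label{stab}
A Higgs bundle is semistable if and only if its spectral sheaf is. It is stable if its spectral sheaf is.
\end{proposition}

\begin{proof}
Subsheaves of $F$ are $\Phi$-invariant, so a semistable Higgs bundle has a semistable sheaf. For the other statements it suffices to show that an isotropic subspace preserved by $\Phi$ is preserved by $\Phi^\sharp$. The skew endomorphisms preserving a given isotropic subspace form a vector space which contains a Cartan subalgebra. Invertible elements are therefore dense in it, and for these $\Phi^\sharp=\Pf(\Phi)\Phi^{-1}$.
\end{proof}

Conversely, given a self-dual sheaf, write $\Phi$ and $\Psi$ for the actions of $\eta$ and $\xi$. Call an orientation of $E$ \emph{compatible} if $\Psi=\Phi^\sharp$; this forces $\Pf(\Phi)=p$. A Higgs bundle over $b$ is then the same as a self-dual sheaf with a compatible orientation. The next lemma produces such orientations locally.

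\begin{lemma}\label{local}
Let $R$ be a strictly henselian local $\C$-algebra, and let $\chi$ and $r$ be as in \eqref{char}, with coefficients in $R$. Let $\Phi,\Psi$ be commuting skew matrices over $R$ with
\[
\det(\eta-\Phi)=\chi(\eta),\qquad\Phi\Psi=p,\qquad\Psi^2=-r(\Phi).
\]
If $p$ or $a_{n-1}$ is a unit, then $\Psi=\epsilon\Phi^\sharp$ for a unique sign $\epsilon$.
\end{lemma}

\begin{proof}
Two units of $R$ with the same square agree up to sign. If $p$ is a unit, then $p=\epsilon\Pf(\Phi)$ and $\Psi=p\Phi^{-1}=\epsilon\Phi^\sharp$.

Otherwise $\chi$ reduces to the product of the coprime polynomials $\eta^2$ and $r(\eta)$. By Hensel's lemma this factorization lifts uniquely, and so the lifted factors are even. We obtain an orthogonal splitting $R^{2n}=E_0\oplus E_1$ preserved by $\Phi$, $\Psi$ and $\Phi^\sharp$. Here $E_0$ has rank two, $\Phi$ is invertible on $E_1$, and $r(\Phi)$ is invertible on $E_0$.

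The skew endomorphisms of $E_0$ are the multiples of one element $J$ with $J^2=-1$. On $E_0$ write $\Psi=xJ$ and $\Phi^\sharp=yJ$. Both have square $-r(\Phi)$, so $x^2=y^2$ is a unit and $x=\epsilon y$. Multiplying by $\Phi$ on $E_0$ gives $p=\epsilon\Pf(\Phi)$. Then $\Psi=p\Phi^{-1}=\epsilon\Phi^\sharp$ on $E_1$ too. In both cases $\Psi\ne0$, so the sign is unique.
\end{proof}

Let $\cA^\circ\subset\cA$ be the open set where $a_{n-1}$ and $p$ are not both identically zero.

\begin{proposition}\label{stacks}
A family of self-dual sheaves over $T\to\cA^\circ$ has a unique compatible orientation. Hence the stacks of $SO(2n,\C)$-Higgs bundles and of self-dual sheaves are isomorphic over $\cA^\circ$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Sigma\times T$ be the open set where $a_{n-1}$ or $p$ is invertible. It is dense in every fibre over $T$, and so it is schematically dense. By Lemma \ref{local}, the double cover of orientations of $E$ has a section over $\Omega$. An \'etale double cover of $\Sigma$ with a section over a dense open set is trivial. So $E$ is orientable on each fibre, and therefore \'etale locally over $T$.

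Choose such an orientation. The sign in Lemma \ref{local} is locally constant on $\Omega$. The fibres of $\Omega\to T$ are connected and non-empty, so the sign is a locally constant function on $T$. After correcting the orientation by this sign, $\Psi=\Phi^\sharp$ holds on $\Omega$, and hence everywhere. The corrected orientation is unique. It therefore descends to $T$ and is preserved by every isomorphism of self-dual sheaves.
\end{proof}

\begin{proposition}\label{allb}
For any $b\in\cA$, a self-dual sheaf has a compatible orientation if and only if it is smoothable. This orientation is unique unless $\xi$ acts by zero. If $b\notin\cA^\circ$, there is a semistable self-dual sheaf over $b$ which is not smoothable.
\end{proposition}

\begin{proof}
The Hitchin map on the stack is flat, hence open. So the Higgs bundles with smooth $\hS$ are dense, and every Higgs bundle is a limit of them along a curve.

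Conversely, take a smoothing over a curve $T$. A smooth $\hS$ has no fixed points, so the general member lies over $\cA^\circ$ and is orientable. Orientability is constant in connected families. After replacing $T$ by a connected \'etale neighbourhood of the given point, we may thus orient the whole family. By Proposition \ref{stacks}, one of the two orientations satisfies $\Psi=\Phi^\sharp$ over a dense open subset of $T$, and hence over $T$. Both orientations of a sheaf are compatible only if $\Psi=-\Psi$.

Now let $a_{n-1}=p=0$. Let $(E',\Phi')$ be a semistable $SO(2n-3,\C)$-Higgs bundle with characteristic polynomial $r(\eta)/\eta$. We may take the Hitchin section \cite{H92} if $n\ge3$, and $(\cO,0)$ if $n=2$. Choose a line bundle $\lambda$ of order exactly two, and set
\[
E=E'\oplus\cO\oplus\cO\oplus\lambda,\qquad\Phi=\Phi'\oplus0,\qquad\Psi=0.
\]
Then $r(\Phi)=0$ and $\det(\eta-\Phi)=\eta^2r(\eta)$. This defines a semistable self-dual sheaf. It has no orientation, since $\det E=\lambda$.
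\end{proof}

Orientability is not the only obstruction. Over $b=0$ take $E=\cO^{2n}$ and $\Phi=0$, with $\Psi\neq0$ skew of square zero; neither orientation is compatible.

\begin{remark}\label{forms}
Let $\theta$ be an isometry of $E$ with $\theta\Phi\theta^{-1}=\epsilon\Phi$, where $\epsilon=\pm1$. By \eqref{equiv}, $\theta$ is a lift to $F$ of the automorphism
\begin{equation}\label{lift}
(\eta,\xi)\longmapsto\bigl(\epsilon\eta,\ \epsilon^{n-1}\det(\theta)\,\xi\bigr).
\end{equation}
A Higgs bundle for $SO(m,2n-m)$, or for $SO^*(2n)$, is a complex one with such an isometry, where $\epsilon=-1$ and $\theta^2=1$, or $\theta^2=-1$ respectively. So Theorem A also gives spectral data for every real form over every point of the base.
\end{remark}

\section{The isogeny and the real forms $SO_0(1,3)$ and $SO^*(4)$}\label{isogeny}

In this section $n=2$, and we use the coordinates $(a_1,p)=(-2(q_1+q_2),q_1-q_2)$ on $\cA$.

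\subsection{The isogeny and spectral data}
Substituting $\eta=\eta_1+\eta_2$ and $\xi=\eta_1-\eta_2$ in \eqref{curve} gives
\[
\eta_1^2-\eta_2^2=q_1-q_2,\qquad\eta_1^2+\eta_2^2=q_1+q_2.
\]
So $\hS=S_1\times_\Sigma S_2$ as a scheme, and $\nu$ is the addition map $+$.

A rank one torsion free sheaf $\cE_i$ on $S_i$ is the same as a rank two bundle $V_i$ with a traceless Higgs field $\varphi_i$ satisfying $\varphi_i^2=q_i$. If $\det V_1\otimes\det V_2$ is trivial, the wedge products make
\begin{equation}\label{tensor}
(E,\Phi)=(V_1\otimes V_2,\ \varphi_1\otimes1+1\otimes\varphi_2)
\end{equation}
an orthogonal Higgs bundle. We orient $\C^2\otimes\C^2$ so that its Pfaffian is $q_1-q_2$. The first step in the next proof, lifting to such a pair, is standard.

\begin{proposition}\label{box}
Every $SO(4,\C)$-Higgs bundle has the form \eqref{tensor}. The pair is unique up to replacing $(V_1,V_2)$ by $(V_1\otimes N,V_2\otimes N^{-1})$ with $N\in\Pic(\Sigma)$. The spectral sheaf is $\cE_1\boxtimes\cE_2$, and $w_2(E)\equiv\deg V_1\pmod 2$. The Higgs bundle is semistable if and only if both $(V_i,\varphi_i)$ are.
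\end{proposition}

\begin{proof}
The group $SO(4,\C)$ is the quotient of $\{(g_1,g_2)\in GL(2,\C)^2:\det g_1\det g_2=1\}$ by the central subgroup $\{(c,c^{-1})\}$. Since $H^2(\Sigma,\cO^*)=0$, every bundle lifts, and two lifts differ by a line bundle. The skew endomorphisms of $E$ are $\End_0V_1\oplus\End_0V_2$, which gives the fields $\varphi_i$.

The product of $\Phi$ with $\varphi_1\otimes1-1\otimes\varphi_2$ is $q_1-q_2$. Hence
\[
\Phi^\sharp=\varphi_1\otimes1-1\otimes\varphi_2
\]
for invertible matrices $\Phi$, and so for all. Thus $\eta_1$ acts by $\varphi_1\otimes1$ and $\eta_2$ by $1\otimes\varphi_2$. This module is by definition $\cE_1\boxtimes\cE_2$.

The nonzero isotropic subbundles of $E$ are $N_1\otimes V_2$, $V_1\otimes N_2$ and $N_1\otimes N_2$, for line subbundles $N_i\subset V_i$. Each is invariant exactly when the $N_i$ occurring in it are. Their degrees are $2e_1$, $2e_2$ and $e_1+e_2$, where $e_i=\deg N_i-\frac12\deg V_i$. This proves the claim on semistability. Finally, $w_2(E)$ is the parity of the degree $2e_1$ of a maximal isotropic subbundle.
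\end{proof}

Since $\cA^\circ=\cA\setminus\{0\}$ here, Propositions \ref{stacks} and \ref{box} prove Theorem B(1).

\subsection{The real form $SO_0(1,3)$}
An $SO_0(1,3)$-Higgs bundle is $\cO\oplus V'$, for an $SO(3,\C)$-bundle $V'$, with an off-diagonal Higgs field. The field is determined by the section $\Phi(1)$ of $V'\otimes K$, which is arbitrary. If $\cE$ is the sheaf of a rank two pair $(V,\varphi)$, we write $\cE^\vee$ for the sheaf of $(V^*,\varphi^t)$.

\begin{proposition}\label{so13}
The map $\cE\mapsto\cE\boxtimes\cE^\vee$ induces a closed embedding of $\cM(PGL(2,\C))$ in $\cM(SO(4,\C))$, whose image is the $SO_0(1,3)$ locus. For every $q$ it identifies the Hitchin fibre over $q$ with the real locus over $q_1=q_2=q$.
\end{proposition}

\begin{proof}
The sheaf $\cE\boxtimes\cE^\vee$ gives $E=\End V=\cO\oplus\End_0V$ with $\Phi(x)=\varphi x+x\varphi$. This field is off-diagonal and $\Phi(1)=2\varphi$. Since $SO(3,\C)=PGL(2,\C)$, every $SO_0(1,3)$-Higgs bundle arises in this way. The construction depends only on the $PGL(2,\C)$-Higgs bundle and works in families. It preserves semistability by Proposition \ref{box}. The first projection $SO(4,\C)\to PGL(2,\C)$ induces a left inverse on moduli spaces. A section of a separated morphism is a closed embedding.
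\end{proof}

\subsection{The real form $SO^*(4)$}
An $SO^*(4)$-Higgs bundle consists of a rank two bundle $V$ and sections $\beta\in H^0(\det V\otimes K)$ and $\gamma\in H^0(\det V^*\otimes K)$. Its complex Higgs bundle is
\[
E=V\oplus V^*=V\otimes(\cO\oplus\det V^*),\qquad\Phi=1\otimes\varphi_2,
\]
oriented as in \eqref{tensor}. Here $\varphi_2$ is off-diagonal with entries $\beta,\gamma$, a sign being absorbed in $\beta$. So $q_1=0$ and $q_2=q=\beta\gamma$. If $q\ne0$, the zero section meets $S_2$ in the divisor $\dv q$. An effective divisor $D\le\dv q$ is thus a closed subscheme of $S_2$, with an ideal sheaf $\cI_D$.

\begin{proposition}\label{sostar}
Let $q\neq0$ have zeros of any multiplicities. The $SO^*(4)$-Higgs bundles over $q$ correspond bijectively, up to isomorphism, to pairs $(D,U)$ with $0\le D\le\dv q$ and $U$ a rank two bundle with $\det U\cong K(D)$. The spectral sheaf is $U\boxtimes\cI_D$, and $w_2\equiv\deg D\pmod2$. The Higgs bundle is semistable if and only if $U$ is.
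\end{proposition}

\begin{proof}
Put $D=\dv\gamma$ and $U=V(D)$. Then $\det V\cong K(-D)$ and $\det U\cong K(D)$. Conversely $(D,U)$ determines $V$. It determines $\gamma$ up to a scalar, which is absorbed by rescaling $V$, and then $\beta=q/\gamma$.

The ideal $\cI_D$ is locally generated by $\gamma$ and $\eta_2$, so $\pi_*\cI_D=\cO(-D)\oplus K^{-1}$. In this basis $\eta_2$ is off-diagonal with entries $\gamma$ and $q/\gamma$. Hence $(E,\Phi)=U\otimes\pi_*(\cI_D,\eta_2)$.

The second factor is semistable. Indeed, a destabilizing line subbundle would be unique, hence preserved by $\mathrm{diag}(1,-1)$, hence one of the two summands. Neither summand is invariant, as $\beta\gamma\neq0$. The remaining claims follow from Proposition \ref{box}.
\end{proof}

When $q$ has simple zeros and $\deg D$ is even, this recovers Theorem B of \cite{BBS}.

\section{Hitchin fibres on nodal curves}\label{nodal}

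We return to arbitrary $n$, and determine the fibres which are abelian.

\subsection{Beauville's Prym varieties}

\begin{definition}
A point $b\in\cA$ is \emph{admissible} if every singular point of $\hS_b$ is an ordinary node fixed by $\sigma$.
\end{definition}

By \eqref{tangent}, the fixed points are then exactly the nodes, and $\sigma$ preserves both branches at each node. In particular $b\in\cA^\circ$. For a connected nodal curve with such an involution, Beauville \cite[Sections 2--3]{Be} proves the following about
\[
\bP=\ker\bigl(\Nm:\Pic(\hS)\to\Pic(\hS/\sigma)\bigr).
\]
Its elements are the line bundles $M\otimes\sigma^*M^{-1}$, and it has two connected components $\bP^\pm$. The identity component $\bP^+$ is an abelian variety. It has a principal polarization $\Xi$ such that $2\Xi$ is pulled back from the theta polarization on the Jacobian of the normalization of $\hS$.

\begin{proposition}\label{prym}
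If $b$ is admissible, $L\mapsto F_0\otimes L$ is an isomorphism of $\bP$ onto the scheme-theoretic fibre $h^{-1}(b)$. For $L=M\otimes\sigma^*M^{-1}$ one has $w_2\equiv\deg M\pmod2$.
\end{proposition}

\begin{proof}
We first show that every self-dual sheaf $F$ is invertible. The completed local ring at a node $y$ is $\C[[u,v]]/(uv)$, with $u,v$ anti-invariant. If $F$ is not invertible there, its completed stalk is $\C[[u]]\oplus\C[[v]]$. Since $y$ is fixed, this stalk is an orthogonal summand of the completed stalk of $E$ at $\pi(y)$. Its two summands are orthogonal to each other, because $u$ is skew, is injective on the first and kills the second.

Let $z$ be a coordinate at $\pi(y)$. Then $\C[[u]]$ is a non-degenerate orthogonal $\C[[z]]$-module, on which $u$ is skew with cokernel of length one. So $\det u$ has a simple zero. This is impossible, since the determinant of a skew endomorphism is a square.

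By flatness, families of self-dual sheaves are invertible too. Write $F=F_0\otimes L$. The form $Q$ is an invariant trivialization of $L\otimes\sigma^*L$, that is, a trivialization of $\Nm L$. By Proposition \ref{stacks}, the stack of Higgs bundles over $b$ is thus a $\{\pm1\}$-gerbe over $\bP$. The involution preserves each component of $\hS$, so $\bP\subset\Pic^0(\hS)$. All these Higgs bundles are therefore stable, by Lemma \ref{F0} and Proposition \ref{stab}. In characteristic zero, forming the moduli space commutes with taking fibres, and so $h^{-1}(b)=\bP$.

The bundle $\pi_*F_0$ has $w_2=0$, since at $b=0$ it has a maximal isotropic subbundle of even degree. Let $y$ lie over a point $x$ above which $\pi$ is \'etale. Twisting by $\cO(y-\sigma y)$ changes the clutching function around $x$ by $\mathrm{diag}(z,z^{-1})$ on one hyperbolic plane. This loop generates $\pi_1(SO(2n,\C))$, so $w_2$ changes. Every $M$ is given by a divisor supported on such points.
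\end{proof}

\subsection{The remaining fibres}
The converse below is a spectral form, for $SO(2n,\C)$, of the criterion of Fringuelli \cite[Section 3]{Fr}, who also relates non-abelian fibres to rational curves. We give a direct proof, valid for all $b$.

\begin{proposition}\label{converse}
If $b$ is not admissible, then $h^{-1}(b)$ contains a rational curve.
\end{proposition}

\begin{proof}
Assume that $h^{-1}(b)$ contains no rational curve. Let $Y$ be the normalization of $\hS_{\rm red}$. The kernel $G$ of $\Pic^0(\hS)\to\Pic^0(Y)$ is a connected commutative linear group \cite[Section 9.2]{BLR}, so it is a product of copies of $\C$ and $\C^*$.

For $M\in G$, the sheaf $F_0\otimes M\otimes\sigma^*M^{-1}$ is obtained by regluing $F_0$ over $\Sigma$ by functions $f/\sigma^*f$. As $f$ and $\sigma^*f$ are adjoint, these are isometries of determinant one. They preserve a compatible orientation of $F_0$, which exists by Proposition \ref{allb}. By Lemma \ref{F0} we obtain a family of stable Higgs bundles over $G$. The map $G\to h^{-1}(b)$ must be constant, so $\sigma^*M\cong M$ for all $M\in G$.

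Write $\cB^-$ and $\cB_Y^-$ for the anti-invariant parts of $\cB$ and $\pi_*\cO_Y$. Since $\sigma$ acts trivially on the Lie algebra of $G$, the map
\begin{equation}\label{inj}
H^1(\Sigma,\cB^-)\longrightarrow H^1(\Sigma,\cB_Y^-)\quad\text{is injective.}
\end{equation}
We claim that $\cB^-\to\cB_Y^-$ is an isomorphism. By Lemma \ref{basis}, a rank $k$ subsheaf of $\cB^-$ has degree at most $-k(2g-2)$. The image of $\cB^-$ has no global sections, as $\hS_{\rm red}$ is connected. By \eqref{inj} the kernel then has $H^1=0$, so it vanishes by Riemann--Roch. The cokernel is a torsion sheaf, and by \eqref{inj} its length is $k=h^0(\cB_Y^-)$. The anti-invariant locally constant functions on $Y$ span a subsheaf $\cO^k\subset\cB_Y^-$. Its intersection with $\cB^-$ has rank $k$ and degree at least $-k$. Hence $k(2g-2)\le k$, so $k=0$. This proves the claim.

If $a_{n-1}=p=0$, then $\xi^3=-\xi r(\eta)=0$. So $\xi$ gives nonzero anti-invariant nilpotents, which the claim excludes. Hence $\sigma$ has finitely many fixed points.

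If $y$ is not fixed, the anti-invariant part of $\widehat\cO_y\times\widehat\cO_{\sigma y}$ is $\widehat\cO_y$. The claim then shows that $\hS$ is smooth at $y$. Being flat over $\Sigma$, the curve $\hS$ is therefore reduced.

Let $R$ be the completed local ring at a fixed point, with normalization $\prod_{i=1}^e\C[[u_i]]$. By the claim, every anti-invariant element of the normalization lies in $R$, and so in its maximal ideal $\fm$. Hence $\sigma$ exchanges no two branches. It acts non-trivially on each, so we may take each $u_i$ anti-invariant. Then $R$ contains $u_i\C[[u_i^2]]$, and so it contains $u_i\C[[u_i]]$. Thus $R$ is the ring of $e$ coordinate axes, and $\sigma=-1$ on the $e$-dimensional space $\fm/\fm^2$. By \eqref{tangent}, $e=2$. So $b$ is admissible.
\end{proof}

\section{The real forms $SO(m,2n-m)$}\label{signature}

Fix $1\le m<n$ and put $k=2n-2m$.

\subsection{The Higgs bundles}
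An $SO(m,2n-m)$-Higgs bundle is an oriented sum $E=W\oplus V$ of orthogonal bundles of ranks $m$ and $m+k$, with an off-diagonal Higgs field. The field is determined by its component $\beta:W\otimes K^{-1}\to V$. The Higgs bundle comes from the identity component $SO_0(m,2n-m)$ exactly when $\det W$ is trivial.

The self-adjoint map $\alpha=\Phi^2|_W=-\beta^T\beta$ has spectral curve $\oS$. Suppose that $\oS$ is smooth. It is connected, with relative canonical bundle $\pi^*K^{2m-2}$. So the pairs $(W,\alpha)$ correspond to the line bundles $\oL\in\Pic^0(\oS)[2]$, by
\begin{equation}\label{cayley}
W=\pi_*\oL\otimes K^{m-1},\qquad\det W=\Nm_{\oS/\Sigma}\oL,
\end{equation}
and their only automorphisms are $\pm1$. This is the Cayley datum of \cite[Section 3]{cayley}.

A \emph{$K^m$-twisted $SO_0(1,k+1)$-Higgs bundle} over $a_m\ne0$ is an $SO(k+1,\C)$-bundle $V'$ with a map $s:K^{-m}\to V'$ such that $\langle s,s\rangle=a_m$. It is semistable if no isotropic subbundle of $\ker s^T$ has positive degree.

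We compare the two notions by a bundle version of the gluing of lattices along discriminant forms \cite{Ni}. Below, a minus sign on a bundle means that its form is negated, and a map is isometric if it preserves the forms, which may be degenerate on its source.

\begin{lemma}\label{transplant}
Let $H$ be an orthogonal bundle, $N_1$ a subbundle, and $N_2=N_1^\perp$. There is an equivalence, functorial in families, between
\begin{itemize}
\item orthogonal bundles $V$ of rank $\rk N_1+k$ with an isometric map $\beta:N_1\to V$, and
\item orthogonal bundles $V'$ of rank $\rk N_2+k$ with an isometric map $s:N_2^-\to V'$.
\end{itemize}
Under it $\det V'\cong\det V\otimes\det H$, and $\ker\beta^T$ is isometric to $\ker s^T$.
\end{lemma}

\begin{proof}
The graph $I_1=\{(\beta x,x):x\in N_1\}$ is an isotropic subbundle of $V\oplus H^-$. Put
\[
V'=I_1^\perp/I_1,\qquad s(y)=(0,y).
\]
This bundle has the stated rank and determinant. The same construction with $(H^-,N_2)$ in place of $(H,N_1)$ goes in the other direction. The composite sends $V$ to $I^\perp/I$, with the map $x\mapsto(0,0,x)$, where
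\[
I=\{(\beta x,\,x+y,\,y):x\in N_1,\ y\in N_2\}\subset V\oplus H^-\oplus H.
\]
Given a local section $v$ of $V$, choose $w\in H$ with $\langle w,x\rangle=\langle v,\beta x\rangle$ for all $x\in N_1$. It exists since $H\to N_1^*$ is onto, and it is unique modulo $N_2$. Then $v\mapsto(v,w,w)$ is a well defined isometric map $V\to I^\perp/I$. Both bundles are non-degenerate of the same rank, so it is an isomorphism. It sends $\beta x$ to $(\beta x,x,x)\equiv(0,0,x)$. By symmetry the two constructions are mutually inverse. Under these identifications, the map $v\mapsto(v,0)$ from $\ker\beta^T$ to $\ker s^T$ is inverse to its counterpart in the other direction.
\end{proof}

\begin{proposition}\label{rankone}
Let $\oS$ be smooth and $a_m\neq0$, and fix $\oL\in\Pic^0(\oS)[2]$. The $SO(m,2n-m)$-Higgs bundles with Cayley datum $\oL$ correspond bijectively to the $K^m$-twisted $SO_0(1,k+1)$-Higgs bundles over $a_m$. The correspondence works in families and preserves semistability.
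\end{proposition}

\begin{proof}
Give $N_1=W\otimes K^{-1}$ the form $-\langle\alpha\,\cdot,\cdot\rangle$, and give $N_2=K^{-m}$ the form $-a_m$. Let $Z=\dv a_m$. The zero section meets $\oS$ in a scheme isomorphic to $Z$, and $\operatorname{coker}\alpha$ is a line bundle on it. So both $N_1^*/N_1$ and $N_2^*/N_2$ are isomorphic to $\cO_Z$. Each carries a perfect symmetric pairing with values in $\C(\Sigma)/\cO$. Two such pairings on $\cO_Z$ differ by a unit, and units of $\cO_Z$ are squares. We may therefore fix an isomorphism $N_1^*/N_1\to N_2^*/N_2$ which reverses the sign of the pairings.

Let $H\subset N_1^*\oplus N_2^*$ be the preimage of its graph. The form is regular on $H$, and
\[
\det H=\det N_1\otimes N_2(Z)\cong\det W
\]
has degree zero. So $H$ is an orthogonal bundle. The $N_i$ are saturated in $H$ and are orthogonal complements of each other.

A Higgs bundle extending $(W,\alpha)$ is an isometric map $\beta:N_1\to V$ together with an orientation of $W\oplus V$. By Lemma \ref{transplant} this is the same as a pair $(V',s)$ with $\langle s,s\rangle=a_m$, together with an orientation of $V'$. The automorphism $-1$ of $(W,\alpha)$ extends to the automorphism $-1$ of $E$, so it causes no further identifications.

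If $E$ is unstable, its maximal destabilizing subbundle is isotropic. By uniqueness it splits as $W_1\oplus V_1$ with $W_1\subset W$ and $V_1\subset V$. The isotropic subbundle $W_1$ is $\alpha$-invariant and $\oS$ is integral, so $W_1=0$ and $V_1\subset\ker\beta^T$. Thus $E$ is semistable if and only if $\ker\beta^T\cong\ker s^T$ has no isotropic subbundle of positive degree.
\end{proof}

This proves Theorem C(1). When $k=2$ we may write $V'=\End_0U$ with $U$ of rank two. Each copy then consists of the semistable rank one torsion free sheaves on the possibly singular curve $C$, modulo $\Pic(\Sigma)$.

\subsection{Spectral data}
From now on $m=n-1$ and $p=0$, so that $\hS=S\cup C$.

The point $b$ is admissible if and only if $S$ is smooth. Indeed, $\hS$ equals $S$ where $\eta\ne0$, and is \'etale over $\Sigma$ where $\xi\ne0$. Over a simple zero of $a_m$, the functions $\eta,\xi$ are coordinates at the fixed point on the surface $\xi^2+r(\eta)=0$. There $\hS$ is the node $\eta\xi=0$ and $S$ is one branch. Over a multiple zero, $S$ is singular and $\hS$ has embedding dimension three.

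Assume that $S$ is smooth. The curves $S$ and $C$ meet in $\ell=4m(g-1)$ nodes. These are the ramification points of both double covers $\rho:S\to\oS$ and $C\to\Sigma$. Write $P_S$ and $P_C$ for the two Prym varieties, which are connected, and put
\[
\bA_C=\{L\in\bP:L|_S\cong\cO_S\},\qquad\bA_S=\{L\in\bP:L|_C\cong\cO_C\}.
\]
A superscript $+$ will denote intersection with $\bP^+$.

\begin{lemma}\label{pieces}
Restriction $\bP\to P_S\times P_C$ is onto, with kernel $\{\pm1\}^\ell/\pm1$. Moreover
\[
\bA_C\cong\Pic(C)/\pi^*\Pic(\Sigma),\qquad\bA_S\cong\Pic(S)/\rho^*\Pic(\oS).
\]
Each of these groups has two components, and their identity components are $\bA_C^+\cong P_C^\vee$ and $\bA_S^+\cong P_S^\vee$.
\end{lemma}

\begin{proof}
A line bundle on $\hS$ is a pair $(L_S,L_C)$ with identifications of the fibres at the nodes. A trivialization of the norm of $L_S$ or $L_C$ trivializes the square of each such fibre. The bundle lies in $\bP$ exactly when both norms have trivializations which match at the nodes. This leaves two choices of identification at each node, and gives the first statement.

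Given $M\in\Pic(C)$, extend it to a line bundle $\widetilde M$ on $\hS$ which is trivial on $S$, and set $j(M)=\widetilde M\otimes\sigma^*\widetilde M^{-1}$. The involution acts trivially on the gluing parameters, so $j:\Pic(C)\to\bA_C$ is a well defined homomorphism. Its composite with restriction to $P_C$ is onto. For a node $y$, the bundle $j(\cO_C(y))$ is trivial on both curves, with the sign of the gluing changed at $y$ alone. Hence $j$ is onto.

If $j(M)$ is trivial, choose an isomorphism $\sigma^*\widetilde M\cong\widetilde M$ which is the canonical one on $\cO_S$. It is a linearization which acts trivially at the nodes, so $M$ descends to $\Sigma$. Conversely $j$ kills $\pi^*\Pic(\Sigma)$.

The components of $\Pic(C)/\pi^*\Pic(\Sigma)$ are labelled by the parity of the degree, and the identity component is $P_C^\vee$. By Proposition \ref{prym} they lie in different components of $\bP$. The argument for $\bA_S$ is the same.
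\end{proof}

\begin{proposition}\label{real}
Let $S$ be smooth, and identify $h^{-1}(b)$ with $\bP$.
\begin{enumerate}
\item The $SO(m,m+2)$-Higgs bundles map injectively onto the subgroup
\[
\bR=\{L\in\bP:L|_S\cong\rho^*\oL\text{ for some }\oL\in\Pic^0(\oS)[2]\},
\]
which consists of $2^{2\bar g+1}$ translates of $P_C^\vee$.
\item For $L\in\bR$ the Cayley datum is $\oL$, and $\ker\Phi=\pi_*(L|_C)$. The $SO_0(m,m+2)$ locus is given by $\Nm_{\oS/\Sigma}\oL\cong\cO$, and has $2^{2\bar g-2g+1}$ components.
\item The locus of Higgs bundles $(E',\Phi')\oplus(\cO,0)$, with $(E',\Phi')$ an $SO(2m+1,\C)$-Higgs bundle, is $\bA_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\theta$ be $-1$ on $W$ and $+1$ on $V$. By \eqref{lift} it lifts $\tau(\eta,\xi)=(-\eta,\xi)$, which is $\sigma$ on $S$ and the identity on $C$. At a general point, $\theta$ exchanges the $2m$ lines coming from $S$ in pairs, and is a scalar on the plane coming from $C$. Its trace is $2$, so this scalar is $+1$. The canonical lift of $\tau$ to $F_0$ is also the identity on $C$. Hence $L$ has a $\tau$-linearization which is the identity on $C$. It acts trivially at the nodes, so $L|_S=\rho^*\oL$, and $\oL^2=\Nm(L|_S)$ is trivial.

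Conversely, for $L\in\bR$ the canonical linearization of $\rho^*\oL$ glues to the identity on $L|_C$. This gives an involution $\theta$ of $E$, of trace $2$, which anticommutes with $\Phi$ and commutes with $\Phi^\sharp$. Since $F$ has only scalar endomorphisms, $\theta$ is unique and $\theta^*Q$ is a multiple of $Q$. The multiple is $1$, because $\theta$ is the identity on the generically non-degenerate plane coming from $C$. So $\theta$ defines an $SO(m,m+2)$-Higgs bundle.

As $\rho$ is ramified, $\rho^*$ is injective. Lemma \ref{pieces} now gives an exact sequence
\[
0\to\bA_C\to\bR\to\Pic^0(\oS)[2]\to0.
\]

(2) The anti-invariant sections of $F$ vanish on $C$. On $S$ they are $\eta$ times sections of $\oL\otimes\pi^*K^{m-1}$. This identifies $W$ with \eqref{cayley}. The sections killed by $\eta$ are the sections of $F|_C$ which vanish at the nodes. The nodes form the divisor of $\xi\in H^0(C,\pi^*K^m)$, so $\ker\Phi=\pi_*(L|_C)$.

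The condition for $SO_0(m,m+2)$ follows from \eqref{cayley}. Since $\pi_*\cO_{\oS}=\bigoplus_{j=0}^{m-1}K^{-2j}$, a non-trivial line bundle of degree zero on $\Sigma$ has no sections on $\oS$. So pull-back to $\oS$ is injective. Dually the norm is onto on $2$-torsion, which gives the count.

(3) The reflection in the summand $\cO$ commutes with $\Phi$ and has determinant $-1$. By \eqref{lift} it lifts $\sigma\tau$, which is the identity on $S$ and $\sigma$ on $C$. Its trace is $2m$, so it is the identity on $F|_S$. As in (1), such an isometric involution exists exactly when $L|_C=\pi^*\lambda$ for some $\lambda\in\Pic^0(\Sigma)[2]$. As in (2), its $(-1)$-eigenbundle is $\xi\cdot\lambda\cong\lambda$, and $\Phi$ vanishes there because it is skew. This bundle is trivial exactly when $L\in\bA_S$.
\end{proof}

\begin{remark}
For $n=2$ the curves $S$ and $C$ are the diagonal and antidiagonal $\Delta_\pm$ of the fibre product in \cite[Section 4.3]{BBS}, and we obtain answers to the two questions there. The whole fibre is $\bP$; it is smooth, although the spectral curve $X$ is not reduced. For a real Higgs bundle, the restrictions of $L$ to $\Delta_+$ and $\Delta_-$ give the Cayley datum and the kernel bundle used in \cite{cayley}. What remains is the choice of signs at the nodes.
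\end{remark}

\begin{remark}
The restriction $\bR\to P_C$ has degree $2^{2\bar g+\ell-1}=2^{(4m^2+2m)(g-1)+1}$. This is the order of the finite factor in the description announced in the introduction of the arXiv version of \cite{cayley}, where the fibre is written as a product with $P_C$. By Proposition \ref{real} the covering is not trivial: on each component it has degree $2^{\ell-2}$.
\end{remark}

\subsection{Mirror symmetry}
We identify $\bP^+$ with its dual by $\Xi$, and write $\mathrm{FM}$ for the Fourier--Mukai transform. We use the following consequence of its compatibility with homomorphisms \cite[Chapter 11]{Po}. If $f:\bP^+\to B$ is a surjective homomorphism of abelian varieties whose kernel has dimension $d$, then
\begin{equation}\label{fm}
\mathrm{FM}(\cO_{\ker f})\cong f^\vee_*\cO_{B^\vee}[-d].
\end{equation}
Here $f^\vee$ is an isogeny onto the annihilator of the identity component of $\ker f$. Its degree is the number of components of $\ker f$.

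\begin{proposition}\label{mirror}
Let $S$ be smooth. There is an isogeny $\phi:P_S\to\bA_S^+$ of degree $2^{2\bar g}$ onto the $SO(2m+1,\C)$ locus in $\bP^+$ such that
\[
\mathrm{FM}(\cO_{\bR^+})\cong\phi_*\cO_{P_S}[-(2m+1)(g-1)].
\]
For $SO_0(m,m+2)$ the transform is, with the same shift, a vector bundle of rank $2^{2\bar g-2g}$ on the same locus.
\end{proposition}

\begin{proof}
By Lemma \ref{pieces}, $\bP^+/\bA_C^+=P_S$. By Proposition \ref{real}, $\bR^+$ is the kernel of
\[
f:\bP^+\longrightarrow P_S\longrightarrow P_S/\rho^*\Pic^0(\oS)[2]=P_S^\vee.
\]
It has $2^{2\bar g}$ components, and its identity component $\bA_C^+$ has dimension $(2m+1)(g-1)$.

By \eqref{fm} it remains to show that the annihilator of $\bA_C^+$ is $\bA_S^+$. The polarization $2\Xi$ is pulled back from the product polarization on $\Pic^0(S)\times\Pic^0(C)$, and $\bA_S^+$ and $\bA_C^+$ map into different factors. So the homomorphism $\bA_S^+\to(\bA_C^+)^\vee$ induced by $\Xi$ is killed by $2$, and hence is zero. The annihilator is dual to $\bP^+/\bA_C^+$, so it is connected of dimension $\dim P_S=\dim\bA_S^+$. It therefore equals $\bA_S^+$, and we take $\phi=f^\vee$.

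For $SO_0(m,m+2)$, replace $\Pic^0(\oS)[2]$ in the definition of $f$ by its subgroup of elements of trivial norm.
\end{proof}

\begin{remark}\label{last}
By Propositions \ref{prym} and \ref{converse}, the abelian fibres are exactly the admissible ones. For $SO(j,2n-j)$ with $j\le n-2$ one has $a_{n-1}=p=0$. For $SO^*(2n)$ the nonzero eigenvalues of $\Phi$ have even multiplicity. In both cases $\hS$ is not reduced, so these forms meet no abelian fibre. For the split form $SO(n,n)$ the involution $\theta$ lifts $\sigma$. Its locus in $\bP^+$ therefore consists of $2$-torsion points, and contains the origin. The transform is a vector bundle on all of $\bP^+$, as the conjecture of \cite{slices} predicts.

Thus every real form of $SO(2n,\C)$ has the predicted dual support in each abelian fibre that it meets. On the other fibres one would first need a Fourier--Mukai transform for self-dual sheaves which are not invertible. We have not constructed one, nor have we shown that the bundles of Proposition \ref{mirror} are hyperholomorphic.
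\end{remark}

\end{document}
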